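\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\def\G{\mathcal{G}}
\def\mcD{\mathcal{D}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcM{\mathcal{M}}
\def\mcR{\mathcal{R}}
\def\mcT{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}
\title[The golden ratio Sierpinski gasket]{A short construction of Brownian motion on the golden ratio Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 28A80}
\keywords{golden ratio Sierpinski gasket, resistance forms, renormalization, heat kernel estimates}

\begin{abstract}
Cao and Qiu proved that the golden ratio Sierpinski gasket carries a unique self-similar resistance form, and that its diffusion has two-sided sub-Gaussian heat kernel bounds. We give a simpler proof of both results. One explicit inequality reduces the existence to four sign conditions on a rectangle. The uniqueness comes from Kirchhoff's law along one side of the gasket. A single interpolation operator then gives the regularity of the form, its identification, and the lower resistance bound.
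\end{abstract}
\maketitle

\section{Introduction}
The golden ratio Sierpinski gasket $\G$ is one of the simplest self-similar sets with a large overlap. Let $T$ be the solid triangle with vertices $q_0=(\frac12,\frac{\sqrt3}2)$, $q_1=(0,0)$, $q_2=(1,0)$. Put $\rho=\frac{\sqrt5-1}2$, so that $\rho+\rho^2=1$, and
\[F_i(x)=\rho_i(x-q_i)+q_i,\qquad \rho_0=\rho^2,\quad \rho_1=\rho_2=\rho.\]
Then $\G$ is the nonempty compact set with $\G=F_0\G\cup F_1\G\cup F_2\G$.

Because of the overlap, $\G$ is not finitely ramified. It therefore lies outside the theory developed for the Sierpinski gasket \cite{BP}, nested fractals \cite{L} and p.c.f. self-similar sets \cite{ki2,ki3,Sabot}. It also lacks the symmetries used on carpets \cite{BB,KZ,CQW}. Cao and Qiu \cite{CQ} observed that $\G$ can instead be cut into infinitely many copies of itself that meet only at vertices. Write $F_v=F_{v_1}\circ\cdots\circ F_{v_n}$ for a word $v$, and $\rho_v$ for the ratio of $F_v$. Let $W_1$ contain exactly one word for each of the distinct maps $F_{v0}$, $v\in\bigcup_{n\ge0}\{1,2\}^n$. The main results of \cite{CQ} are the following.

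\begin{thm}\label{thmA}
There are exactly one real number $\theta$ and, up to a positive factor, exactly one resistance form $(\mcE,\mcF)$ on $\G$ with $\mcF\subset C(\G)$ that have the following property. A function $f\in C(\G)$ belongs to $\mcF$ if and only if all $f\circ F_w$, $w\in W_1$, belong to $\mcF$ and the series below converges, and in that case
\begin{equation}\label{ss}
\mcE(f)=\sum_{w\in W_1}\rho_w^{-\theta}\mcE(f\circ F_w).
\end{equation}
Moreover $0<\theta<1$, and the form is strongly local, regular, and decimation invariant for the graph-directed construction of $\G$ (see Theorem \ref{decimation}).
\end{thm}

Let $d$ be the Euclidean metric, $d_H\approx1.6824$ the Hausdorff dimension of $\G$, and $\mu_H$ the normalized Hausdorff measure.

\begin{thm}\label{thmB}
The diffusion associated with $(\mcE,\mcF)$ on $L^2(\G,\mu_H)$ has a jointly continuous symmetric transition density $p(t,x,y)$. With $\beta=\theta+d_H$, there are $c_1,\dots,c_4>0$ such that for $x,y\in\G$ and $0<t\le1$,
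\[c_1t^{-d_H/\beta}\exp\Big(-c_2\big(\tfrac{d(x,y)^\beta}{t}\big)^{\frac1{\beta-1}}\Big)\le p(t,x,y)\le c_3t^{-d_H/\beta}\exp\Big(-c_4\big(\tfrac{d(x,y)^\beta}{t}\big)^{\frac1{\beta-1}}\Big).\]
\end{thm}

We prove both theorems without using any result of \cite{CQ}. As there, the starting point is a renormalization equation for a form on three points, with an unknown scaling factor $r=\rho^\theta$. The argument is simplified in three places.

First, \cite{CQ} solves an eigenvalue problem for every $r$ and then studies the eigenvalue as a function of $r$. This rests on a density theorem for the domains and on compactness arguments. We compare different values of $r$ by one inequality (Proposition \ref{slice}), and find $r$ and the form simultaneously. The eigenvalue problem is not needed.

Second, \cite{CQ} proves uniqueness by showing, with an argument of Sabot, that a second solution would make every symmetric form a solution. We get a contradiction directly from Kirchhoff's law on the left side of $T$.

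Third, \cite{CQ} builds resistance forms on a sequence of infinite graphs and their closures, and obtains the lower resistance bound by classifying neighborhoods through the finite type property. We work on $C(\G)$ from the start. The interpolation operator of Lemma \ref{glue} supplies the harmonic functions, the regularity, the uniqueness of the form, and the cutoff functions.

Several ingredients are borrowed. The cell structure and the renormalization equation are due to Cao and Qiu. The test function of Lemma \ref{xi} and the two estimates in Section 4.1 are adapted from their Lemmas 5.4 and 5.6, and Steps 1 and 2 in Section 4.2 follow their Theorem 5.8 and Lemma 5.9 (arXiv numbering). Comparing two forms at the extremes of their ratio is standard, see \cite{M,Sabot}. Defining the form as an increasing limit is Kigami's method \cite{ki2}. The choice of a good row in Proposition \ref{slice} is De Giorgi's slicing device, and the contraction in Lemma \ref{harm} is of the kind used for fractal interpolation functions \cite{Ba}.

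Theorem \ref{thmA} requires only textbook analysis and the planar Poincar\'e--Miranda theorem. For Theorem \ref{thmB} we also quote the positivity and finiteness of the Hausdorff measure \cite{NW}, and a general theorem that turns resistance and volume bounds into heat kernel bounds \cite{ki4}.

Section 2 describes the cells. Section 3 treats the renormalization map and Section 4 its fixed point. Theorem \ref{thmA} is proved in Section 5 and Theorem \ref{thmB} in Section 6.

\section{Preliminary}
Let $V_0=\{q_0,q_1,q_2\}$. We write a function $u\in l(V_0)$ as a triple $(u_0,u_1,u_2)$, and denote the first coordinate in $\mathbb R^2$ by $\pi$. The letter $C$ stands for positive constants that may change from line to line. From $\rho+\rho^2=1$ one gets
\[F_0q_i=F_iq_0,\qquad F_{122}=F_{211}.\]

Define the \emph{rows} $L_n=\{F_vq_0:v\in\{1,2\}^n\}$ and put $V_1=\bigcup_{n\ge0}L_n$. The row $L_n$ lies at height $\frac{\sqrt3}2\rho^n$, and its extreme points are $F_1^nq_0$ and $F_2^nq_0$. The closure of $V_1$ is $\bar V_1=V_1\cup[q_1,q_2]$. A point $p=F_vq_0\in L_n$ determines the map $F_v$, and hence the word $w\in W_1$ with $F_w=F_{v0}$. We call $F_w\G$ the \emph{cell with apex $p$}. Its ratio is $\rho^{n+2}$. Its other two vertices $F_{v1}q_0,F_{v2}q_0\in L_{n+1}$ are the \emph{children} of $p$, and the segment between them is its \emph{base}. The gasket is the union of the cells and $[q_1,q_2]$, and the union of the cells is dense in it.

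\begin{lemma}\label{rows}
Two consecutive points of $L_n$ either have a common parent and distance $\rho^{n+1}$ (a long gap), or have a common child and distance $\rho^{n+2}$ (a short gap). The children of a point are consecutive, and no three consecutive gaps are all long.
\end{lemma}
\begin{proof}
Assume that all gaps of $L_n$ have one of these two lengths, which is vacuous for $n=0$. The cell with apex $p\in L_n$ has a base of length $\rho^{n+2}$ centered below $p$. So two successive bases share an endpoint below a short gap, and are $\rho^{n+1}-\rho^{n+2}=\rho^{n+3}$ apart below a long gap. The gaps of $L_{n+1}$ are therefore the bases, which are long, and some short gaps, each lying between two bases. This completes the induction, and shows that short gaps are never adjacent. Three consecutive long gaps in $L_{n+1}$ would require two adjacent short gaps in $L_n$.
\end{proof}

In particular the bases in one row do not overlap, so
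\begin{equation}\label{count}
\#L_n\le\rho^{-n-2}.
\end{equation}
Also, the triangles $F_wT$, $w\in W_1$, meet only in common vertices and accumulate only on $[q_1,q_2]$. Thus, with $U=\G\setminus V_0$,
\begin{equation}\label{open}
F_wU\text{ is open in }\G,\text{ and misses }\bar V_1\text{ and all other cells}\qquad(w\in W_1).
\end{equation}

To locate the overlap, we use
\begin{equation}\label{split}
F_1\G=F_{10}\G\cup F_{11}\G\cup F_{121}\G\cup F_{120}\G\cup F_{122}\G.
\end{equation}
The maxima of $\pi$ on the first four pieces are $\frac12(\rho+\rho^3)$, $\rho^2$, $2\rho^3$ and $\frac12$. The first three of these are at most $2\rho^3<\frac12$. The fifth piece equals $F_{211}\G\subset F_2\G$.

\begin{lemma}\label{overlap}
$F_1V_1\cap F_2V_1=F_{122}V_1$.
\end{lemma}
\begin{proof}
The set $F_1V_1\setminus F_{122}V_1$ is contained in $\{F_1q_0,F_{12}q_0\}\cup F_{11}V_1\cup F_{121}V_1$, where $\pi<\frac12$. By reflection, $\pi>\frac12$ on $F_2V_1\setminus F_{211}V_1$. Now use $F_{122}=F_{211}$.
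\end{proof}

\begin{definition}[\cite{ki3}]
A \emph{resistance form} on $\G$ is a nonnegative quadratic form $\mcE$ on a linear space $\mcF$ of real functions on $\G$ such that:

\noindent{\rm(RF1)} $\mcF$ contains the constants, and $\mcE$ vanishes exactly on them;

\noindent{\rm(RF2)} $\mcF$ modulo constants is complete for $\mcE^{1/2}$;

\noindent{\rm(RF3)} every function on a finite subset of $\G$ extends to a member of $\mcF$;

\noindent{\rm(RF4)} $R(p,q)=\sup\{|f(p)-f(q)|^2:\mcE(f)\le1\}$ is finite for all $p,q$;

\noindent{\rm(RF5)} if $f\in\mcF$, then $\bar f=\min\{\max\{f,0\},1\}\in\mcF$ and $\mcE(\bar f)\le\mcE(f)$.
\end{definition}

We set $\mcE=\infty$ outside $\mcF$. The property in Theorem \ref{thmA} then says exactly that \eqref{ss} holds in $[0,\infty]$ for all $f\in C(\G)$.

Two standard facts follow from the continuity of $f\mapsto f(p)-f(q)$ on the Hilbert space in (RF2). By orthogonal projection, each $u\in l(V_0)$ has a unique extension of least energy, which is linear in $u$. By weak compactness, $\mcE$ is lower semicontinuous under pointwise convergence.

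\section{The renormalization map}
Let $\mcM$ be the set of nonnegative quadratic forms on $l(V_0)$ that vanish exactly on the constants. Any two of them are comparable. We write $\mcD(f)$ for $\mcD(f|_{V_0})$. For $r=\rho^\theta>0$, put $r_v=\rho_v^\theta$, so that $r_w=r^{n+2}$ for a cell with apex in $L_n$.

\begin{definition}
For $r>0$, $\mcD\in\mcM$, $f\in C(\bar V_1)$ and $u\in l(V_0)$, let
\[\Psi_r\mcD(f)=\sum_{w\in W_1}r_w^{-1}\mcD(f\circ F_w),\qquad \mcR_r\mcD(u)=\inf\{\Psi_r\mcD(f):f|_{V_0}=u\}.\]
\end{definition}

This is $r^{-2}$ times the map used in \cite{CQ}. We will look for a fixed point with $r$ in $I=[\frac58,\frac78]\subset(\rho,1)$, among the forms
\[\mcD_b(u)=(u_0-u_1)^2+(u_0-u_2)^2+b(u_1-u_2)^2,\qquad b\ge0.\]
Note that $\Psi_r\mcD_b$ is the energy of an electrical network on $V_1$, in which a point of $L_n$ is joined to each child by the resistance $r^{n+2}$.

\begin{lemma}\label{xi}
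There are $b_0<\infty$ and $\xi\in C(\bar V_1)$ with $\xi|_{V_0}=(\frac12,0,1)$ such that $\Psi_r\mcD_b(\xi)\le b_0$ for all $r\in I$ and $b\ge0$.
\end{lemma}
\begin{proof}
For $p\in L_n$, move left along the row as long as the gaps are long, and let $\xi(p)$ be the value of $\pi$ at the point reached. By Lemma \ref{rows}, $|\xi-\pi|\le2\rho^{n+1}$ on $L_n$, so $\xi$ extends continuously by $\xi=\pi$ on $[q_1,q_2]$. The two children of $p$ receive the same value, which differs from $\xi(p)$ by at most $3\rho^n$. So $b$ does not contribute, and by \eqref{count},
\[\Psi_r\mcD_b(\xi)\le18\sum_{n\ge0}\rho^{-n-2}(\tfrac58)^{-n-2}\rho^{2n}=:b_0<\infty.\qedhere\]
\end{proof}

\begin{lemma}\label{min}
Let $r\in I$ and $\mcD\in\mcM$. The infimum $\mcR_r\mcD(u)$ is finite and is attained at a unique function $h_u$, which is linear in $u$. It satisfies Kirchhoff's law: $\Psi_r\mcD(h_u,1_z)=0$ for $z\in V_1\setminus\{q_0\}$.
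\end{lemma}
\begin{proof}
Between a point of $L_n$ and its child, $f$ changes by at most $Cr^{n/2}\Psi_r\mcD(f)^{1/2}$. Summing over $n$ gives $\|f-f(q_0)\|_\infty\le C\Psi_r\mcD(f)^{1/2}$. By this and Fatou's lemma, the continuous functions of finite energy form a Hilbert space modulo constants, on which restriction to $V_0$ is continuous. The restrictions of $1$, $1_{q_0}$ and $\xi$ span $l(V_0)$. The lemma follows by orthogonal projection.
\end{proof}

Thus $\mcR_r\mcD_b$ is a quadratic form that is invariant under adding constants and under the reflection exchanging $q_1$ and $q_2$. So for $r\in I$ we may write
\begin{equation}\label{ab}
\mcR_r\mcD_b(u)=a^*(r,b)\,\mcD_0(u)+b^*(r,b)\,(u_1-u_2)^2.
\end{equation}

\begin{proposition}\label{slice}
There is $C$ such that for all $r,r'\in I$, $b,b'\in[0,b_0]$ and $N\ge1$,
\[\mcR_{r'}\mcD_{b'}\le(1+2|b-b'|)\Big(1+\frac CN\Big)\max\Big\{1,\frac r{r'}\Big\}^{N+1}\mcR_r\mcD_b.\]
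Consequently $a^*$ and $b^*$ are continuous on $I\times[0,b_0]$.
\end{proposition}
\begin{proof}
Since $\mcD_{b'}\le(1+2|b-b'|)\mcD_b$, we may assume $b'=b$. Let $E=\Psi_r\mcD_b(f)<\infty$ and $\kappa=\max\{1,r/r'\}$. List $q_1$, the points of $L_n$ from left to right, and $q_2$. Let $S_n$ be the sum of the squared increments of $f$ along this list. We claim that
\begin{equation}\label{sum}
\sum_{n\ge1}r^{-n}S_n\le CE.
\end{equation}
By Lemma \ref{rows}, consecutive points of $L_n$ are joined by two parent--child edges, each of conductance at least $r^{-n}$. Each edge is used at most twice in all. So these increments contribute at most $4E$. For the two end increments, fix $i\in\{1,2\}$ and put $e_k=f(F_i^{k+1}q_0)-f(F_i^kq_0)$. Then $f(q_i)-f(F_i^nq_0)=\sum_{j\ge0}e_{n+j}$, and Minkowski's inequality gives
\[\Big(\sum_nr^{-n}\Big(\sum_{j\ge0}e_{n+j}\Big)^2\Big)^{1/2}\le\sum_{j\ge0}r^{j/2}\Big(\sum_kr^{-k}e_k^2\Big)^{1/2}\le CE^{1/2}.\]
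This proves \eqref{sum}. Hence we can fix $1\le n\le N$ with $r^{-n}S_n\le CE/N$.

Let $\varphi$ be the piecewise linear function on $[0,1]$ with nodes $\varphi(\pi(p))=f(p)$, $p\in L_n\cup\{q_1,q_2\}$. The nodes are at least $\rho^{n+2}$ apart, so $\int_0^1(\varphi')^2\le\rho^{-n-2}S_n$. Define $g=f$ on $L_0\cup\dots\cup L_n$ and $g=\varphi\circ\pi$ on the rest of $\bar V_1$. Then $g$ is continuous and $g|_{V_0}=f|_{V_0}$.

The cells with apex in $L_k$, $k<n$, contribute at most $\kappa^{N+1}E$ to $\Psi_{r'}\mcD_b(g)$. For $k\ge n$, the cells with apex in $L_k$ project onto non-overlapping intervals of length $\rho^{k+2}$. By the Cauchy--Schwarz inequality, all these rows together contribute at most
\[\sum_{k\ge n}(r')^{-k-2}(2+b)\rho^{k+2}\int_0^1(\varphi')^2\le C(r')^{-n}S_n\le C\kappa^NE/N,\]
where we used $r'\ge\frac58>\rho$. Taking the infimum over $f$ with given values on $V_0$ proves the inequality. For the continuity, apply it in both directions, let $(r',b')\to(r,b)$, and then let $N\to\infty$.
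\end{proof}

\section{The fixed point}
\begin{theorem}\label{fixed}
There is exactly one $r>0$ for which $\mcR_r\mcD=\mcD$ has a solution in $\mcM$. It lies in $I$, and the solutions are the positive multiples of a single form $\mcD_b$.
\end{theorem}

\subsection{The existence}
The Poincar\'e--Miranda theorem \cite{Ku} states that two continuous functions on a rectangle have a common zero if the first has opposite weak signs on the two vertical sides, and the second has opposite weak signs on the two horizontal sides. We apply it to $a^*-1$ and $b^*-b$ on $I\times[0,b_0]$. By \eqref{ab}, a common zero gives $\mcR_r\mcD_b=\mcD_b$. Note that $2a^*=\mcR_r\mcD_b(0,1,1)$.

\smallskip\noindent\emph{The side $b=0$.} Replacing $f$ by $|f|$ does not increase the energy. So $2a^*\le\mcR_r\mcD_b(0,1,-1)=2a^*+4b^*$, that is, $b^*\ge0$.

\smallskip\noindent\emph{The side $b=b_0$.} By Lemma \ref{xi}, $b^*\le\frac12a^*+b^*=\mcR_r\mcD_b(\frac12,0,1)\le b_0$.

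\smallskip\noindent\emph{The side $r=\frac78$.} Let $f$ be $0$ at $q_0$, $\frac23$ on $L_1$, and $1$ elsewhere. Its energy is $\frac89r^{-2}+\frac49r^{-3}$. So $a^*\le\frac23r^{-3}=\frac{1024}{1029}<1$.

\smallskip\noindent\emph{The side $r=\frac58$.} The path $q_0,F_1q_0,F_1^2q_0,\dots$ to $q_1$ has resistance $r^2/(1-r)$. Its second edge has resistance $r^3$, and is in parallel with the path
\[F_1q_0,\quad F_{12}q_0,\quad F_{121}q_0,\quad F_{1211}q_0=F_{1122}q_0,\quad F_{112}q_0,\quad F_{11}q_0\]
of resistance $r^3+2r^4+2r^5$. Together they form a subnetwork whose resistance from $q_0$ to $q_1$ is
\[\frac{r^2}{1-r}-\frac{r^3}{2+2r+2r^2}=\frac{25}{24}-\frac{125}{2064}<1.\]
It shares no edge with its mirror image. Hence $2a^*>2$.

\subsection{The uniqueness}
Let $\mcR_r\mcD=\mcD$ and $\mcR_{r'}\mcD'=\mcD'$ with $\mcD,\mcD'\in\mcM$. We regard these as positive definite forms on the plane $l(V_0)/\text{constants}$. Let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $\mcD'/\mcD$. If $r<r'$, then
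\[\mcD'=\mcR_{r'}\mcD'\le(r/r')^2\kappa_+\mcR_r\mcD=(r/r')^2\kappa_+\mcD,\]
contrary to the definition of $\kappa_+$. By symmetry, $r=r'$.

Now let $\mcD=\mcD_b$ be the solution found above, with minimizers $h_u$. Suppose that $\kappa_-<\kappa_+$. Then these two values are attained exactly on two distinct lines $\ell_-$ and $\ell_+$.

\smallskip\noindent\emph{Step 1. If $u\in\ell_\pm$, then $(h_u\circ F_w)|_{V_0}\in\ell_\pm$ for all $w\in W_1$.} For $u\in\ell_+$,
\[\mcD'(u)\le\Psi_r\mcD'(h_u)\le\kappa_+\Psi_r\mcD(h_u)=\kappa_+\mcD(u)=\mcD'(u),\]
so the middle inequality is an equality in every cell. For $u\in\ell_-$, let $h'$ be the minimizer for $\mcD'$. Then
\[\mcD(u)\le\Psi_r\mcD(h')\le\kappa_-^{-1}\Psi_r\mcD'(h')=\mcD(u).\]
So $h'=h_u$, and again there is equality in every cell.

\smallskip\noindent\emph{Step 2. One of the two lines is spanned by $u_a=(0,1,-1)$.} Normalize $u_0=0$. By reflection symmetry, the map $u\mapsto(h_u\circ F_0)|_{V_0}$ has a matrix $\big(\begin{smallmatrix}\alpha&\gamma\\\gamma&\alpha\end{smallmatrix}\big)$ in the coordinates $(u_1,u_2)$. Here $\gamma=h(F_2q_0)$, where $h=h_{(0,1,0)}$. We have $h\ge0$, because $|h|$ is also a minimizer. By Kirchhoff's law, if $h$ vanishes at a point of $V_1\setminus\{q_0\}$, then it vanishes at the parents and children of that point. If $\gamma=0$, the zero would thus spread along
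\[F_2q_0,\quad F_{21}q_0,\quad F_{211}q_0=F_{122}q_0,\quad F_{12}q_0,\quad F_1q_0,\quad F_1^2q_0,\quad\dots,\]
contradicting $h(q_1)=1$. So $\gamma\ne0$, and the only invariant lines of the matrix are spanned by $(1,1)$ and $(1,-1)$. By Step 1, they are $\ell_-$ and $\ell_+$ in some order.

\smallskip\noindent\emph{Step 3. The contradiction.} Now let $h=h_{u_a}$. By Steps 1 and 2, $h\circ F_1^n\circ F_0=c_nu_a+\text{constant}$ on $V_0$, for some numbers $c_n$. The point $F_1^{n+1}q_0$ is leftmost in its row, so it lies in just two cells: its own and that of its parent $F_1^nq_0$. Kirchhoff's law at this point reads
\[r^{-n-2}c_n\mcD_b(u_a,1_{q_1})+r^{-n-3}c_{n+1}\mcD_b(u_a,1_{q_0})=0.\]
Since $\mcD_b(u_a,1_{q_0})=0$ and $\mcD_b(u_a,1_{q_1})=1+2b$, every $c_n$ is zero. So $h(F_1^nq_0)$ does not depend on $n$, and $h(q_1)=h(q_0)$, which is false.

Hence $\kappa_-=\kappa_+$, and Theorem \ref{fixed} is proved.\qed

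\section{The Dirichlet form on $\G$}
From now on, $r$ and $\mcD=\mcD_b$ are those of Theorem \ref{fixed}, and $\theta=\log r/\log\rho\in(0,1)$. Let $W_m$ be the set of concatenations of $m$ words of $W_1$, with $W_0=\{\emptyset\}$. For $f\in C(\G)$, put
\[\mcD^{(m)}(f)=\sum_{w\in W_m}r_w^{-1}\mcD(f\circ F_w).\]
This is nondecreasing in $m$, because $\Psi_r\mcD(g)\ge\mcR_r\mcD(g|_{V_0})=\mcD(g)$ for every $g$.

\begin{definition}
Let $\mcE(f)=\lim_{m\to\infty}\mcD^{(m)}(f)$ and $\mcF=\{f\in C(\G):\mcE(f)<\infty\}$.
\end{definition}

Since $\mcD^{(m+1)}(f)=\sum_{w\in W_1}r_w^{-1}\mcD^{(m)}(f\circ F_w)$, monotone convergence gives \eqref{ss} for all $f\in C(\G)$.

\begin{lemma}\label{osc}
For every word $v$ and $p,q\in F_v\G$, we have $|f(p)-f(q)|^2\le Cr_v\mcE(f)$.
\end{lemma}
\begin{proof}
For $i=0,1,2$, the quantity $r_i^{-1}\mcE(f\circ F_i)$ is the sum of some of the terms in \eqref{ss}. These are the term $w=0$ if $i=0$, and the terms of the cells with apex in $F_iV_1$ otherwise. By induction, $\mcE(f\circ F_v)\le r_v\mcE(f)$ for all words $v$. So it suffices to treat $v=\emptyset$.

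Every point of $\G$ is the limit of a sequence $p_n=F_{i_1\cdots i_n}q_0$ with $p_0=q_0$. The point $p_n$ is the apex of $F_{i_1\cdots i_n0}T$, and $p_{n+1}$ is a vertex of the same triangle. Hence
\[|f(p_{n+1})-f(p_n)|^2\le\mcD(f\circ F_{i_1\cdots i_n0})\le r^n\mcE(f).\]
Take square roots and sum over $n$.
\end{proof}

For $0<s<1$, let $W(s)$ be the set of concatenations $w=w^1\cdots w^k$, $w^j\in W_1$, with $\rho_w\le s<\rho_{w^1\cdots w^{k-1}}$. Then $W(\frac12)=W_1$, and each $W(s)$ is contained in the union of finitely many $W_m$. So finitely many rounds of \eqref{ss} give \eqref{ss} with $W(s)$ in place of $W_1$.

An \emph{extension operator} is a linear map $H:l(V_0)\to C(\G)$ with $(Hu)|_{V_0}=u$ and $H1=1$. Given $H$ and $f\in C(\G)$, define
\[J_s^Hf=\begin{cases}H\big((f\circ F_w)|_{V_0}\big)\circ F_w^{-1}&\text{on }F_w\G,\ w\in W(s),\\ f&\text{elsewhere.}\end{cases}\]

\begin{lemma}\label{glue}
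The function $J^H_sf$ is well defined and continuous, and equals $f$ on $\bar V_1$. Moreover $\|J_s^Hf-f\|_\infty\le C_H\,\omega_f(s)$, where $\omega_f$ is the modulus of continuity of $f$ and $C_H$ depends only on $H$.
\end{lemma}
\begin{proof}
Iterating \eqref{open}, we see that for $w\in W(s)$ the set $F_wU$ is open, and misses $\bar V_1$ and every other $F_{w'}\G$, $w'\in W(s)$. The change made to $f$ on $F_w\G$ vanishes on $F_wV_0$, so its extension by zero is continuous on $\G$. As $H$ is linear and preserves constants, this change is at most $C_H\omega_f(\rho_w)$ in size. For each $\varepsilon>0$, only finitely many $w$ have $\rho_w>\varepsilon$. So the sum of the changes converges uniformly.
\end{proof}

The function $J^H_{1/2}f$ depends only on $f|_{\bar V_1}$. By Tietze's theorem, $J^H_{1/2}f$ is therefore defined for every $f\in C(\bar V_1)$.

\begin{lemma}\label{harm}
There is an extension operator $H$ with $\mcE(Hu)=\mcD(u)$ for all $u$.
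\end{lemma}
\begin{proof}
The extension operators form a complete metric space with the distance $\sup_{\mcD(u)\le1}\|Hu-H'u\|_\infty$. It is nonempty, since it contains affine interpolation. Send $H$ to the extension operator $u\mapsto J^H_{1/2}h_u$. Since $\mcD(h_u\circ F_w)\le r_w\mcD(u)\le r^2\mcD(u)$, this map is a contraction with factor $r$. Its fixed point satisfies $(Hu)\circ F_w=H((h_u\circ F_w)|_{V_0})$ for $w\in W_1$. If $\mcD^{(m)}(Hu)=\mcD(u)$ for all $u$, as holds for $m=0$, then
\[\mcD^{(m+1)}(Hu)=\sum_{w\in W_1}r_w^{-1}\mcD(h_u\circ F_w)=\mcR_r\mcD(u)=\mcD(u).\qedhere\]
\end{proof}

We write $J_s=J_s^H$ for this $H$. Then
\begin{equation}\label{energyJ}
\mcE(J_sf)=\sum_{w\in W(s)}r_w^{-1}\mcD(f\circ F_w).
\end{equation}
We also note that, by \eqref{count} and $\theta<1$,
\begin{equation}\label{sigma}
\sigma:=\sum_{w\in W_1}\rho_w^{2-\theta}\le\sum_{n\ge0}\rho^{(n+2)(1-\theta)}<\infty.
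\end{equation}

\begin{theorem}\label{form}
$(\mcE,\mcF)$ is a strongly local regular resistance form on $\G$, and its resistance metric induces the Euclidean topology.
\end{theorem}
\begin{proof}
As an increasing limit of the $\mcD^{(m)}$, $\mcE$ is a quadratic form on $\mcF$, satisfies (RF5), and is lower semicontinuous under uniform convergence in $C(\G)$. Lemma \ref{osc} gives (RF1) and (RF4). It also shows that an $\mcE$-Cauchy sequence vanishing at $q_0$ converges uniformly, so (RF2) follows from lower semicontinuity.

If $f$ is Lipschitz, then $\mcD(f\circ F_w)\le C\rho_w^2$. Since $\sum_{w\in W_m}\rho_w^{2-\theta}=\sigma^m$, \eqref{energyJ} shows that $J_sf\in\mcF$. Also $J_sf\to f$ uniformly as $s\to0$. So $\mcF$ is dense in $C(\G)$, which gives (RF3) and the regularity.

The sets $F_v\G$ with $v$ of length $n$ that contain $p$ together form a neighborhood of $p$, on which $R(p,\cdot)\le Cr^n$. So the identity map from the compact space $(\G,d)$ to $(\G,R)$ is continuous, and hence a homeomorphism.

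Finally, let $f,g\in\mcF$ with $f$ constant on a neighborhood of the support of $g$. For large $m$, one of $f,g$ is constant on each $F_w\G$, $w\in W_m$. So $\mcD^{(m)}(f,g)=0$, and $\mcE(f,g)=0$.
\end{proof}

\begin{theorem}\label{unique}
Let $(\mcE',\mcF')$ be a resistance form on $\G$ with $\mcF'\subset C(\G)$ that satisfies \eqref{ss} on $C(\G)$ with an exponent $\theta'\in\mathbb R$. Then $\theta'=\theta$, $\mcF'=\mcF$, and $\mcE'$ is a positive multiple of $\mcE$.
\end{theorem}
\begin{proof}
Let $H'u$ be the extension of $u$ of least $\mcE'$-energy, and put $\mcD'(u)=\mcE'(H'u)$ and $r'=\rho^{\theta'}$. Then $H'$ is an extension operator and $\mcD'\in\mcM$. For $f\in C(\bar V_1)$ with $f|_{V_0}=u$, \eqref{ss} gives
\[\mcR_{r'}\mcD'(u)\le\Psi_{r'}\mcD'(H'u)\le\mcE'(H'u)=\mcD'(u)\le\mcE'(J^{H'}_{1/2}f)=\Psi_{r'}\mcD'(f).\]
Taking the infimum over $f$ yields $\mcR_{r'}\mcD'=\mcD'$. By Theorem \ref{fixed}, $\theta'=\theta$ and, after rescaling $\mcE'$, $\mcD'=\mcD$.

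Let $f\in C(\G)$. Iterating \eqref{ss} gives $\mcE'(f)\ge\mcD^{(m)}(f)$ for all $m$, so $\mcE'(f)\ge\mcE(f)$. Conversely,
\[\mcE'(J_s^{H'}f)=\sum_{w\in W(s)}r_w^{-1}\mcD(f\circ F_w)\le\sum_{w\in W(s)}r_w^{-1}\mcE(f\circ F_w)=\mcE(f).\]
As $s\to0$, Lemma \ref{glue} and the lower semicontinuity of $\mcE'$ give $\mcE'(f)\le\mcE(f)$.
\end{proof}

The graph-directed construction of $\G$ consists of $K_1=\G$ and $K_2=\overline{\G\setminus F_{22}\G}$, with
\[K_1=K_2\cup F_{22}K_1,\qquad K_2=F_0K_1\cup F_1K_2\cup F_{21}K_2\cup F_{20}K_1.\]
As in \cite{CQ}, let $\mcE_1=\mcE$, and let $\mcE_2(f)$, for $f\in C(K_2)$, be the part of the sum \eqref{ss} over the cells contained in $K_2$. The domain $\mcF_i$ is the set of $f\in C(K_i)$ with $\mcE_i(f)<\infty$.

\begin{theorem}\label{decimation}
For $f\in C(K_1)$ and $g\in C(K_2)$, we have in $[0,\infty]$
\begin{align*}
\mcE_1(f)&=\mcE_2(f|_{K_2})+r^{-2}\mcE_1(f\circ F_{22}),\\
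\mcE_2(g)&=r^{-2}\mcE_1(g\circ F_0)+r^{-1}\mcE_2(g\circ F_1)+r^{-2}\mcE_2(g\circ F_{21})+r^{-3}\mcE_1(g\circ F_{20}).
\end{align*}
In particular, a continuous function lies in $\mcF_i$ if and only if each of its pieces lies in the corresponding domain.
\end{theorem}
\begin{proof}
Let $A=V_1\setminus F_{22}V_1$. By \eqref{open}, the cells contained in $K_2$ are exactly those with apex in $A$, and their union is dense in $K_2$. By Lemma \ref{overlap}, $F_1V_1\setminus F_2V_1=F_1A$. Hence $V_1=\{q_0\}\sqcup F_1A\sqcup F_2V_1$. Substituting this identity into its own last term gives
\[V_1=A\sqcup F_{22}V_1,\qquad A=\{q_0\}\sqcup F_1A\sqcup F_{21}A\sqcup\{F_2q_0\}.\]
Group the terms of the sums defining $\mcE_1$ and $\mcE_2$ according to these partitions of the apexes.
\end{proof}

Theorems \ref{form}, \ref{unique} and \ref{decimation}, together with \eqref{ss}, prove Theorem \ref{thmA}.

\section{The transition density}
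Let $B_s(p)=\{q\in\G:d(p,q)<s\}$. We use the following special case of Kigami's results \cite[Theorems 9.4, 10.4 and 15.10]{ki4}. See also \cite{B,HK} for the underlying method.

\begin{theorem}\label{kigami}
Let $(K,d)$ be a compact metric space of diameter $1$ in which any two points $p,q$ are joined by a curve of length at most $Cd(p,q)$. Let $\mu$ be a Borel measure with $\mu(B_s(p))\asymp s^\alpha$ for $0<s\le1$. Let $(\mcE,\mcF)$ be a strongly local regular resistance form on $K$ such that $R(p,q)\asymp d(p,q)^\theta$, and such that for all $p\in K$ and $0<\delta\le1$,
\begin{equation}\label{cap}
\inf\{\mcE(f):f(p)=1,\ f=0\text{ outside }B_\delta(p)\}\le C\delta^{-\theta}.
\end{equation}
Then $(\mcE,\mcF)$ is a regular Dirichlet form on $L^2(K,\mu)$. Its diffusion has a jointly continuous symmetric transition density, which satisfies the bounds of Theorem \ref{thmB} with $\alpha$ in place of $d_H$ and $\beta=\theta+\alpha$.
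\end{theorem}

Two geometric lemmas are needed to check the hypotheses.

\begin{lemma}\label{two}
For distinct $p,q\in\G$ there are words $v,v'$ with $p\in F_v\G$, $q\in F_{v'}\G$, $F_v\G\cap F_{v'}\G\ne\emptyset$ and $\rho_v,\rho_{v'}\le Cd(p,q)$.
\end{lemma}
\begin{proof}
If both points lie in one $F_i\G$, replace them by their preimages. This increases their distance by a factor of at least $\rho^{-1}$, so after finitely many steps no $F_i\G$ contains both. If now $d(p,q)\ge\frac12-2\rho^3$, take the empty words. Otherwise, by \eqref{split} and its mirror image, we may assume $p\in F_\tau\G$ and $q\in F_{\tau'}\G$, where $(\tau,\tau')$ is $(0,1)$, $(0,2)$ or $(120,210)$.

In each case the triangles $F_\tau T$ and $F_{\tau'}T$ have a common vertex $z$, and are separated at $z$ by an angle of $60^\circ$. So $d(p,z),d(q,z)\le2d(p,q)$. Write $z=F_\tau q_i$. If $p\ne z$, take the largest $k$ with $p\in F_\tau F_i^k\G$, and let $F_v=F_\tau F_i^k$. Since $q_i$ has positive distance from $F_jT$ for $j\ne i$, we get $\rho_v\le Cd(p,z)$. If $p=z$, take any sufficiently large $k$. Choose $v'$ in the same way. Both sets contain $z$.
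\end{proof}

\begin{lemma}\label{cover}
For $0<s<1$ there is a finite family $\mcT_s$ of maps $F_\tau$ with $s<\rho_\tau\le\rho^{-2}s$ such that:

\noindent{\rm(a)} each $F_w$, $w\in W(s)$, equals $F_\tau F_{w'}$ for some $F_\tau\in\mcT_s$ and $w'\in W_1$;

\noindent{\rm(b)} the sets $F_\tau\G$ cover $\G$, and a ball of radius $\lambda s$, $\lambda\ge1$, meets at most $C\lambda^2$ of them.
\end{lemma}
\begin{proof}
Write $w\in W(s)$ as $w^1\cdots w^{k-1}v0$, where $v$ is a word over $\{1,2\}$. Let $v'$ be the shortest prefix of $v$ such that $\tau=w^1\cdots w^{k-1}v'$ satisfies $\rho_{\tau0}\le s$. Let $\mcT_s$ be the set of maps $F_\tau$ obtained in this way. The bounds on $\rho_\tau$ and (a) hold by construction.

Each $F_{\tau0}T$ is one of the triangles $F_wT$, $w\in W(s)$, which have disjoint interiors, and its side exceeds $\rho^2s$. Comparing areas gives the bound in (b) and the finiteness of $\mcT_s$. The union of the $F_\tau\G$ is closed, and it is dense by (a), so it equals $\G$.
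\end{proof}

\begin{proposition}\label{res}
We have $R(p,q)\asymp d(p,q)^\theta$ on $\G$, and \eqref{cap} holds.
\end{proposition}
\begin{proof}
Lemmas \ref{osc} and \ref{two} give $R(p,q)\le Cd(p,q)^\theta$. The lower bound follows from \eqref{cap} with $\delta=d(p,q)$.

To prove \eqref{cap}, let $\phi=\max\{0,1-2d(p,\cdot)/\delta\}$ and $f=J_s\phi$, where $s=\varepsilon\delta$ and $\varepsilon=\min\{\frac12,\frac1{4C_H}\}$. By Lemma \ref{glue}, $f(p)\ge\frac12$. Since $s\le\delta/2$, $f$ vanishes outside $B_\delta(p)$. In \eqref{energyJ}, only the sets $F_w\G$ that meet $B_\delta(p)$ contribute, each at most $C\delta^{-2}\rho_w^{2-\theta}$. By Lemma \ref{cover} and \eqref{sigma},
\[\mcE(f)\le C\delta^{-2}\cdot\varepsilon^{-2}(\rho^{-2}s)^{2-\theta}\sigma\le C\delta^{-\theta}.\]
Now divide $f$ by $f(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \cite{NW}, the $d_H$-dimensional Hausdorff measure of $\G$ is positive and finite, so $\mu_H(F_v\G)=\rho_v^{d_H}$. The ball $B_s(p)$ contains a set $F_v\G$ with $\rho_v\ge\rho^2s$. By Lemma \ref{cover}, it is covered by boundedly many sets $F_\tau\G$ with $\rho_\tau\le\rho^{-2}s$. Thus $\mu_H(B_s(p))\asymp s^{d_H}$.

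Since $\partial T\subset\bigcup_iF_i(\partial T)$, we have $\partial T\subset\G$. So the segments $[p_n,p_{n+1}]$ between the points in the proof of Lemma \ref{osc} lie in $\G$. They join $q_0$ to an arbitrary point of $\G$ by a curve of length at most $\sum_n\rho^{n+2}=1$. By scaling and Lemma \ref{two}, any $p,q\in\G$ are joined in $\G$ by a curve of length at most $Cd(p,q)$.

Theorem \ref{form} and Proposition \ref{res} supply the remaining hypotheses of Theorem \ref{kigami}, with $\alpha=d_H$.
\end{proof}

\end{document}
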